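\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}

\begin{document}

\title[A short proof of nonautonomous linearization]{A Short Proof of Linearization and H\"older Continuity for Nonautonomous Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Backes, Dragi\v cevi\'c and Palmer that, under integrability conditions on a Green function, the system
\[ \dot x=A(t)x+f(t,x,y),\quad \dot y=g(t,y) \]
is topologically conjugate to
\[ \dot x=A(t)x,\quad \dot y=g(t,y). \]
One explicit homeomorphism of the space of all continuous paths carries the solutions of the first system onto those of the second. The conjugacy and its inverse are obtained from it by evaluation, so no compositions have to be computed. The same construction gives the H\"older estimates in $x$ and $y$ and the discrete time results. We also show that continuous dependence on initial values for $\dot y=g(t,y)$, which the original proof uses tacitly, cannot be omitted in infinite dimensions.
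\end{abstract}

\maketitle

\section{Introduction}

The theorem of Grobman~\cite{G} and Hartman~\cite{H} says that near a hyperbolic equilibrium a smooth system can be made linear by a continuous change of coordinates. Palis~\cite{Palis} and Pugh~\cite{Pugh} carried it over to Banach spaces, and Palmer~\cite{Palmer} to nonautonomous equations
\[ \dot x=A(t)x+f(t,x) \]
whose linear part has an exponential dichotomy. Shi and Xiong~\cite{SX} let $f$ depend on a second variable $y$ governed by a linear equation, and showed that the conjugacies are locally H\"older continuous. In another direction, Reinfelds and Steinberga~\cite{RS} replaced the dichotomy by two integral conditions on a Green function $\cG$. Backes, Dragi\v cevi\'c and Palmer~\cite{BDP} united these two extensions. They linearized the first equation of
\[ \dot x=A(t)x+f(t,x,y),\quad \dot y=g(t,y) \]
under the conditions of~\cite{RS}, and proved H\"older estimates for the conjugacy $H$ and its inverse $\bar H$.

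The proof in~\cite{BDP} has several stages. The map $H$ is found by a contraction in a space of functions of $(t,x,y)$, and $\bar H$ is defined by a separate formula. Cocycle identities are used to check that each map sends solutions to solutions. Two further arguments then show that $H\circ\bar H$ and $\bar H\circ H$ are the identity. Later proofs of related results, such as those in~\cite{BD,TY,Torres}, also build the two maps separately and verify both compositions.

The purpose of this note is to replace these stages by the study of the single map
\[
\Phi(x,y)=\Big(x-\int_{-\infty}^{\infty}\cG(\cdot,s)f(s,x(s),y(s))\,ds,\ y\Big),
\]
defined on \emph{all} continuous paths $(x,y)$, whether or not they are bounded and whether or not they are solutions. The contraction principle shows that $\Phi$ is a homeomorphism, and one differentiation shows that it turns the nonlinear equation into the linear one. Since a solution is determined by its value at any time, $\Phi$ is already the conjugacy. The cocycle computations, the second construction and both composition arguments disappear.

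The ingredients are classical. The integral is that of Lyapunov and Perron, and solving for a bounded correction along each solution goes back at least to~\cite{Palmer}. Torres~\cite{Torres} uses the uniqueness of this correction to verify one of the two compositions. In the theory of asymptotic equivalence, maps like $\Phi$ are used to match the \emph{bounded} solutions of two equations; see Coppel~\cite{C} and, for Banach spaces, Morcha\l o~\cite{M}. Inverting a Lipschitz map on a space of orbits is also the idea of Irwin's proof~\cite{I} of the stable manifold theorem. What we add is the observation that on the full path space this device proves the whole linearization theorem, if one contracts in the supremum norm and measures continuity in the topology of locally uniform convergence.

Section~\ref{CT} treats continuous time. It contains the proof of the main theorem of~\cite{BDP}, one proof for both of its H\"older theorems, and an example showing that a hypothesis left implicit there is needed. Section~\ref{DT} treats discrete time. The Appendix recalls the standard facts on initial value problems that we use. References to~\cite{BDP} are to its arXiv version.

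\section{The case of continuous time}\label{CT}

\subsection{Preliminaries}\label{Pre}
Let $X$ and $Y$ be Banach spaces, and give $Z=X\times Y$ the norm $|(x,y)|=|x|+|y|$. Let $\mathcal B(X)$ be the space of bounded operators on $X$. We are given continuous maps $A\colon\R\to\mathcal B(X)$, $f\colon\R\times Z\to X$, $g\colon\R\times Y\to Y$ and $\mu,\gamma\colon\R\to[0,\infty)$ such that
\begin{equation}\label{f}
|f(t,x,y)|\le\mu(t),\qquad |f(t,x,y)-f(t,\tilde x,y)|\le\gamma(t)|x-\tilde x|
\end{equation}
for all values of the variables. The systems to be compared are
\begin{equation}\label{non}
\dot x=A(t)x+f(t,x,y),\quad \dot y=g(t,y)
\end{equation}
and
\begin{equation}\label{lin}
\dot x=A(t)x,\quad \dot y=g(t,y).
\end{equation}
We assume that each problem $\dot y=g(t,y)$, $y(\tau)=\eta$ has a unique solution $y(t,\tau,\eta)$, defined for all $t\in\R$, and that
\begin{equation}\label{cd}
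\eta\mapsto y(t,\tau,\eta)\ \text{ is continuous for all }t,\tau\in\R.
\end{equation}
Condition~\eqref{cd} is automatic if $\dim Y<\infty$ or if $g$ is locally Lipschitz in $y$. It is not listed in~\cite{BDP}, but it is used there when continuity is deduced from the dominated convergence theorem. Without it the theorem is false (see Subsection~\ref{EX}).

Let $T(t,s)$ be the evolution family of $\dot x=A(t)x$, let $P\colon\R\to\mathcal B(X)$ be any Bochner measurable map, and put
\begin{equation}\label{G}
\cG(t,s)=\begin{cases}
T(t,s)P(s) & \text{if } s\le t,\\
T(t,s)(P(s)-I) & \text{if } s>t.
\end{cases}
\end{equation}

For $E=X$ or $E=Z$, let $\cC(E)$ be the space of all continuous paths $\R\to E$, with the metrizable topology of uniform convergence on compact intervals. We write $\|w\|=\sup_t|w(t)|$, which may be infinite. Let $\cS\subset\cC(Z)$ and $\cS_0\subset\cC(Z)$ be the sets of solutions of~\eqref{non} and~\eqref{lin}, respectively. For $\tau\in\R$ and $\zeta\in Z$, each of these sets contains exactly one path with value $\zeta$ at time $\tau$. We call these paths $S(\tau,\zeta)$ and $S_0(\tau,\zeta)$. The maps $S,S_0\colon\R\times Z\to\cC(Z)$ are continuous (see the Appendix).

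\subsection{A linearization result}
The following is~\cite[Theorem 2.1]{BDP}.

\begin{theorem}\label{t1}
Assume that
\begin{equation}\label{bound}
N:=\sup_{t\in\R}\int_{-\infty}^{\infty}|\cG(t,s)|\mu(s)\,ds<\infty,\qquad
q:=\sup_{t\in\R}\int_{-\infty}^{\infty}|\cG(t,s)|\gamma(s)\,ds<1.
\end{equation}
Then there are continuous maps $H,\bar H\colon\R\times Z\to Z$ such that:
\begin{enumerate}
\item[(a)] $H(t,x,y)=(x+h(t,x,y),y)$ and $\bar H(t,x,y)=(x+\bar h(t,x,y),y)$, where $|h|\le N$ and $|\bar h|\le N$;
\item[(b)] $t\mapsto H(t,z(t))$ solves~\eqref{non} whenever $z$ solves~\eqref{lin}, and $t\mapsto\bar H(t,z(t))$ solves~\eqref{lin} whenever $z$ solves~\eqref{non};
\item[(c)] $H(t,\cdot)$ and $\bar H(t,\cdot)$ are mutually inverse for every $t\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(x,y)\in\cC(Z)$ set
\[ K(x,y)(t)=\int_{-\infty}^{\infty}\cG(t,s)f(s,x(s),y(s))\,ds. \]
By~\eqref{f} and~\eqref{bound},
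\begin{equation}\label{K}
\|K(x,y)\|\le N,\qquad \|K(x,y)-K(x+w,y)\|\le q\|w\|
\end{equation}
for every bounded $w\in\cC(X)$. By~\eqref{G}, we have $\cG(t,s)-T(t,0)\cG(0,s)=(\mathbf 1_{s\le t}-\mathbf 1_{s\le 0})T(t,s)$, and so
\begin{equation}\label{voc}
K(x,y)(t)=T(t,0)K(x,y)(0)+\int_0^tT(t,s)f(s,x(s),y(s))\,ds.
\end{equation}
In particular $K(x,y)$ is a $C^1$ path. Moreover, $K\colon\cC(Z)\to\cC(X)$ is continuous. Indeed, as $|f|\le\mu$, dominated convergence applies to both terms on the right of~\eqref{voc}, uniformly for $t$ in a compact interval.

We claim that
\[ \Phi(x,y)=(x-K(x,y),y) \]
is a homeomorphism of $\cC(Z)$ which maps $\cS$ onto $\cS_0$. The equation $\Phi(x,y)=(v,y)$ says that $w=x-v$ satisfies
\[ w=K(v+w,y). \]
By~\eqref{K}, any such $w$ is bounded, and the right side is a contraction of the Banach space of bounded continuous paths $w$. So there is exactly one solution $w=W(v,y)$, and $\Phi$ is bijective with $\Phi^{-1}(v,y)=(v+W(v,y),y)$. The iterates
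\begin{equation}\label{it}
W_0=0,\qquad W_{n+1}(v,y)=K(v+W_n(v,y),y)
\end{equation}
are continuous maps $\cC(Z)\to\cC(X)$, and $\|W(v,y)-W_n(v,y)\|\le q^nN$ for all $(v,y)$. Hence $W$, and with it $\Phi^{-1}$, is continuous. Finally, if $\Phi(x,y)=(v,y)$, then~\eqref{voc} shows that $v$ is $C^1$ exactly when $x$ is, and that in this case
\begin{equation}\label{key}
\dot v-A(t)v=\dot x-A(t)x-f(t,x,y).
\end{equation}
Thus $(x,y)\in\cS$ if and only if $(v,y)\in\cS_0$, and the claim is proved.

Now define
\[ H(t,\zeta)=\Phi^{-1}\big(S_0(t,\zeta)\big)(t),\qquad \bar H(t,\zeta)=\Phi\big(S(t,\zeta)\big)(t). \]
These are compositions of continuous maps, and (a) holds because $K$ and $W$ are bounded by $N$. If $z\in\cS$ and $z_0=\Phi(z)$, then $S(t,z(t))=z$ and $S_0(t,z_0(t))=z_0$, so that
\[ H(t,z_0(t))=z(t),\qquad \bar H(t,z(t))=z_0(t)\qquad\text{for all }t\in\R. \]
Every solution of either system belongs to such a pair $(z,z_0)$, and every point $(t,\zeta)$ lies on a solution of each system. This gives (b) and (c).
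\end{proof}

\begin{remark}\label{same}
The proof gives
\begin{equation}\label{hh}
h(t,\zeta)=W\big(S_0(t,\zeta)\big)(t),\qquad \bar h(t,\zeta)=-K\big(S(t,\zeta)\big)(t).
\end{equation}
The second formula is the definition of $\bar h$ in~\cite{BDP}, so $H$ and $\bar H$ are the maps constructed there. Condition~\eqref{cd} entered only through the continuity of $S$ and $S_0$. Properties (a), (b) and (c) hold without it.
\end{remark}

\begin{remark}
If $A$, $f$, $g$ and $P$ have period $T_0$ in $t$, then translation of paths by $T_0$ preserves $\cS$ and $\cS_0$ and commutes with $\Phi$. Hence $H$ and $\bar H$ have period $T_0$ as well.
\end{remark}

\subsection{H\"older continuity of $H$ and $\bar H$}
We keep the hypotheses of Theorem~\ref{t1} and fix $0<\alpha<1$ and $C>0$. As in~\cite{BDP}, the estimates involve positive continuous functions $\Delta_1$, $\Delta_2$, $\Delta_3$, $\sigma$ on $\R^2$ which control the separation of solutions. In the conditions below, $s$ and $t$ are arbitrary, and $z_i=(x_i,y_i)$, $i=1,2$, are arbitrary solutions of~\eqref{non}. For continuity in $x$ we assume that
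\begin{equation}\label{Hx}
\begin{gathered}
|T(s,t)|\le\Delta_1(s,t),\\
|z_1(s)-z_2(s)|\le\Delta_2(s,t)|z_1(t)-z_2(t)|\quad\text{if } y_1=y_2.
\end{gathered}
\end{equation}
For continuity in $y$ we assume instead that $f(t,\cdot)$ is $\gamma(t)$-Lipschitz on $Z$ and that
\begin{equation}\label{Hy}
\begin{gathered}
|y_1(s)-y_2(s)|\le\sigma(s,t)|y_1(t)-y_2(t)|,\\
|z_1(s)-z_2(s)|\le\Delta_3(s,t)|z_1(t)-z_2(t)|\quad\text{if } x_1(t)=x_2(t).
\end{gathered}
\end{equation}
Put $\rho=(2\mu)^{1-\alpha}\gamma^\alpha$ and, for $\Delta$ any one of these four functions,
\[
\begin{split}
a(\Delta)&=\sup_{t\in\R}\int_{-\infty}^{\infty}|\cG(t,s)|\rho(s)\Delta^\alpha(s,t)\,ds,\\
b(\Delta)&=\sup_{t\in\R}\int_{-\infty}^{\infty}|\cG(t,s)|\gamma(s)\Delta^\alpha(s,t)\,ds.
\end{split}
\]
We say that $h$ is \emph{$(C,\alpha)$-H\"older in $x$} if $|h(t,x_1,y)-h(t,x_2,y)|\le C|x_1-x_2|^\alpha$ for all values of the variables. The same terminology is used for $y$ and for $\bar h$.

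\begin{theorem}\label{t2}
\textup{(i)} Assume~\eqref{Hx}. If $a(\Delta_1)+Cb(\Delta_1)\le C$, then $h$ is $(C,\alpha)$-H\"older in $x$. If $a(\Delta_2)\le C$, then $\bar h$ is $(C,\alpha)$-H\"older in $x$.

\textup{(ii)} Assume that $f(t,\cdot)$ is $\gamma(t)$-Lipschitz on $Z$ and that~\eqref{Hy} holds. If $a(\sigma)+Cb(\sigma)\le C$, then $h$ is $(C,\alpha)$-H\"older in $y$. If $a(\Delta_3)\le C$, then $\bar h$ is $(C,\alpha)$-H\"older in $y$.
\end{theorem}

\begin{proof}
Fix $\tau\in\R$ and two points $\zeta_1,\zeta_2\in Z$ which differ only in $x$ in case (i), and only in $y$ in case (ii). We use~\eqref{hh} and the inequality
\begin{equation}\label{min}
\min\{2\mu,\gamma r\}\le\rho r^\alpha,\qquad r\ge0.
\end{equation}

For $\bar h$, let $z_i=S(\tau,\zeta_i)$, and let $\Delta=\Delta_2$ in case (i) and $\Delta=\Delta_3$ in case (ii). By~\eqref{min},
\[ |f(s,z_1(s))-f(s,z_2(s))|\le\rho(s)\Delta^\alpha(s,\tau)|\zeta_1-\zeta_2|^\alpha. \]
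Integration against $|\cG(\tau,s)|$ gives $|\bar h(\tau,\zeta_1)-\bar h(\tau,\zeta_2)|\le a(\Delta)|\zeta_1-\zeta_2|^\alpha$.

For $h$, let $z_i=S_0(\tau,\zeta_i)$ and $d(t)=|z_1(t)-z_2(t)|$. The two paths share their second component in case (i) and their first component in case (ii). Hence $d(s)\le\Delta(s,t)d(t)$ for all $s$ and $t$, where now $\Delta=\Delta_1$ or $\Delta=\sigma$, respectively. We show by induction that the iterates~\eqref{it} satisfy
\[ |W_n(z_1)(t)-W_n(z_2)(t)|\le Cd(t)^\alpha\quad\text{for all }t\in\R. \]
This is trivial for $n=0$. If it holds for $n$, then the values of $f$ in the integrals defining $W_{n+1}(z_1)$ and $W_{n+1}(z_2)$ differ by at most
\[ \min\{2\mu,\gamma d+C\gamma d^\alpha\}\le(\rho+C\gamma)d^\alpha. \]
Therefore $|W_{n+1}(z_1)(t)-W_{n+1}(z_2)(t)|\le(a(\Delta)+Cb(\Delta))d(t)^\alpha\le Cd(t)^\alpha$. It remains to let $n\to\infty$ and put $t=\tau$.
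\end{proof}

\begin{remark}\label{comp}
Theorem~\ref{t2} contains~\cite[Theorems 2.6 and 2.8]{BDP}, from which we have taken the use of~\eqref{min} and the idea of propagating a H\"older bound through the contraction. In those theorems $\mu$ is a constant $M\ge1$, and $\gamma\le L$ for some $L\ge1$. With
\[ J(\Delta)=\sup_{t\in\R}\int_{-\infty}^{\infty}|\cG(t,s)|\gamma^\alpha(s)\Delta^\alpha(s,t)\,ds, \]
their hypotheses are $\max\{2M,L\}(1+C)J(\Delta)\le C$ for $h$ and $2MJ(\Delta)\le C$ for $\bar h$. These imply ours, since $a(\Delta)\le 2MJ(\Delta)$ and $b(\Delta)\le LJ(\Delta)$. Note that we do not need $\mu$ or $\gamma$ to be bounded. The corresponding H\"older continuity of $H$ and $\bar H$ on bounded sets follows at once from Theorem~\ref{t1}(a).
\end{remark}

\subsection{An example}\label{EX}
In infinite dimensions, uniqueness of solutions does not imply continuous dependence; see Sch\"affer~\cite{Sch}. The following example, which plays no part in the proofs, shows that~\eqref{cd} cannot be removed from Theorem~\ref{t1}.

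\begin{example}
Let $Y=c_0$, with unit vectors $e_n$, $n\ge1$. Put
\[ d_n(y)=\max\Big\{0,\ y_n-\sup_{k\ne n}|y_k|-\frac1n\Big\},\qquad \phi_n(r)=\min\{nr,\sqrt r\}, \]
and
\[ g(y)=-\sum_{n\ge1}\phi_n(d_n(y))e_n. \]
The open sets $U_n=\{d_n>0\}$ are disjoint, so the sum has at most one nonzero term. Each $d_n$ is $2$-Lipschitz, and $|\phi_n(r)-\phi_n(r')|\le\sqrt{|r-r'|}$ by concavity. Hence $g$ is continuous.

In $U_n$ only the $n$th coordinate of a solution of $\dot y=g(y)$ moves, and $r=d_n(y)$ obeys $\dot r=-\phi_n(r)$. As $\phi_n$ is Lipschitz and $\phi_n(0)=0$, positive solutions of this scalar equation are unique, exist for all time and stay positive. So through each point of $U_n$ there is exactly one solution, and it stays in $U_n$ for all time. A solution which meets no $U_n$ is constant. Thus every initial value problem has a unique solution on $\R$.

The points $\eta_n=(n^{-1}+n^{-2})e_n$ tend to $0$. The solution with $y(0)=\eta_n$ has $r(t)=(n^{-1}-t/2)^2$ for $t\le0$. Therefore $|y(t,0,\eta_n)|\ge1$ for $t\le-2$, whereas $y(t,0,0)=0$.

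Now take $X=\R$, $A=-1$, $P=1$ and $f(t,x,y)=\min\{1,|y|\}$. Then~\eqref{f} and~\eqref{bound} hold with $\mu=1$ and $\gamma=0$. Suppose that $H(t,x,y)=(x+h(t,x,y),y)$, with $h$ bounded, sends solutions of~\eqref{lin} to solutions of~\eqref{non}. Then $w(t)=h(t,0,y(t,0,\eta))$ is a bounded solution of $\dot w=-w+\min\{1,|y(t,0,\eta)|\}$, which forces
\[ h(0,0,\eta)=\int_{-\infty}^0e^s\min\{1,|y(s,0,\eta)|\}\,ds. \]
So $h(0,0,\eta_n)\ge e^{-2}$ and $h(0,0,0)=0$, and $H$ is not continuous.
\end{example}

\section{The case of discrete time}\label{DT}
For $n\in\Z$, let $A_n\in\mathcal B(X)$ be invertible, let $P_n\in\mathcal B(X)$, let $g_n$ be a homeomorphism of $Y$, and let $f_n\colon Z\to X$ satisfy
\[ |f_n(x,y)|\le\mu_n,\qquad |f_n(x,y)-f_n(\tilde x,y)|\le\gamma_n|x-\tilde x|. \]
We compare the systems
\begin{equation}\label{nond}
x_{n+1}=A_nx_n+f_n(x_n,y_n),\quad y_{n+1}=g_n(y_n)
\end{equation}
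and
\begin{equation}\label{lind}
x_{n+1}=A_nx_n,\quad y_{n+1}=g_n(y_n).
\end{equation}
We assume that each $F_n(x,y)=(A_nx+f_n(x,y),g_n(y))$ is a homeomorphism of $Z$. This is implicit in the use of backward solutions in~\cite{BDP}. It costs no generality, because the conclusion of Theorem~\ref{t1d} implies that $F_n=H_{n+1}\circ(A_n\times g_n)\circ H_n^{-1}$.

Let $\mathcal A(m,n)$ be the cocycle determined by $\mathcal A(n,n)=I$ and $\mathcal A(m+1,n)=A_m\mathcal A(m,n)$. Put $\cG(m,n)=\mathcal A(m,n)P_n$ for $n\le m$ and $\cG(m,n)=\mathcal A(m,n)(P_n-I)$ for $n>m$.

\subsection{A linearization result}
The following is~\cite[Theorem 3.1]{BDP}.

\begin{theorem}\label{t1d}
Assume that
\[ N:=\sup_{m\in\Z}\sum_{n\in\Z}|\cG(m,n)|\mu_{n-1}<\infty,\qquad q:=\sup_{m\in\Z}\sum_{n\in\Z}|\cG(m,n)|\gamma_{n-1}<1. \]
Then there are mutually inverse homeomorphisms
\[ H_n(x,y)=(x+h_n(x,y),y),\qquad \bar H_n(x,y)=(x+\bar h_n(x,y),y) \]
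of $Z$, with $|h_n|\le N$ and $|\bar h_n|\le N$, such that $(H_n)$ sends solutions of~\eqref{lind} to solutions of~\eqref{nond} and $(\bar H_n)$ sends solutions of~\eqref{nond} to solutions of~\eqref{lind}.
\end{theorem}

\begin{proof}
Let $\cC(E)$ now be the space of all sequences $\Z\to E$, with the product topology. The solution maps $S$ and $S_0$ are well defined and continuous, since $F_n$ and $A_n\times g_n$ are homeomorphisms. Set
\[ K(x,y)_m=\sum_{n\in\Z}\cG(m,n)f_{n-1}(x_{n-1},y_{n-1}). \]
Then~\eqref{K} holds, and $K$ is continuous by dominated convergence. The operator $\cG(m+1,n)-A_m\cG(m,n)$ equals $I$ if $n=m+1$ and vanishes otherwise. Hence $v=x-K(x,y)$ satisfies
\[ v_{m+1}-A_mv_m=x_{m+1}-A_mx_m-f_m(x_m,y_m). \]
With this identity in place of~\eqref{key}, the last two paragraphs of the proof of Theorem~\ref{t1} apply unchanged.
\end{proof}

\subsection{H\"older continuity}
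Read~\eqref{Hx} and~\eqref{Hy} for integer times, with $\mathcal A$ in place of $T$ and~\eqref{nond} in place of~\eqref{non}. Put $\rho_n=(2\mu_n)^{1-\alpha}\gamma_n^\alpha$ and
\[
\begin{split}
a(\Delta)&=\sup_{m\in\Z}\sum_{n\in\Z}|\cG(m,n)|\rho_{n-1}\Delta^\alpha(n-1,m),\\
b(\Delta)&=\sup_{m\in\Z}\sum_{n\in\Z}|\cG(m,n)|\gamma_{n-1}\Delta^\alpha(n-1,m).
\end{split}
\]

\begin{theorem}\label{t2d}
Under the hypotheses of Theorem~\ref{t1d} and with these conventions, statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{t2} hold for the maps $h_n$ and $\bar h_n$, $n\in\Z$.
\end{theorem}

\begin{proof}
Formulas~\eqref{it} and~\eqref{hh} remain valid. So the proof of Theorem~\ref{t2} applies with the integrals over $s$ replaced by sums over $n$, and with $f$, $\mu$, $\gamma$ and the paths evaluated at time $n-1$.
\end{proof}

By the comparison in Remark~\ref{comp}, this contains~\cite[Theorems 3.3 and 3.4]{BDP}.

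\section{Appendix}
We recall why the maps $S$ and $S_0$ of Subsection~\ref{Pre} are well defined and continuous. It is enough to treat $S$, since $S_0$ is the case $f=0$.

For a continuous path $y$, the map $(t,x)\mapsto A(t)x+f(t,x,y(t))$ is continuous and globally Lipschitz in $x$, with constant $\ell(t)=|A(t)|+\gamma(t)$. By the Picard--Lindel\"of theorem, its initial value problems have unique solutions on $\R$. So $S$ is well defined.

Let $(\tau_n,\xi_n,\eta_n)\to(\tau,\xi,\eta)$, and let $(x_n,y_n)$ and $(x,y)$ be the corresponding solutions of~\eqref{non}. Since $g$ is bounded near $(\tau,\eta)$, we have $y_n(\tau)\to\eta$. By~\eqref{cd}, $y_n(t)\to y(t)$ for every $t$. Since $g$ is bounded near $(t,y(t))$, it follows that $y_n(t_n)\to y(t)$ whenever $t_n\to t$. That is, $y_n\to y$ uniformly on compact intervals. On a compact interval $J$ containing all the $\tau_n$, Gronwall's inequality gives
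\[
\max_J|x_n-x|\le e^{\int_J\ell}\Big(|\xi_n-x(\tau_n)|+\int_J|f(s,x(s),y_n(s))-f(s,x(s),y(s))|\,ds\Big).
\]
The right side tends to $0$ by dominated convergence, so $S$ is continuous.

\begin{thebibliography}{99}

\bibitem{BD} L. Backes and D. Dragi\v cevi\'c, \emph{Multiscale linearization of nonautonomous systems}, arXiv:2203.03694.

\bibitem{BDP} L. Backes, D. Dragi\v cevi\'c and K. J. Palmer, \emph{Linearization and H\"older continuity for nonautonomous systems}, J. Differential Equations \textbf{297} (2021), 536--574; arXiv:2010.03605.

\bibitem{C} W. A. Coppel, \emph{Stability and Asymptotic Behavior of Differential Equations}, D. C. Heath, Boston, 1965.

\bibitem{G} D. Grobman, \emph{Homeomorphism of systems of differential equations}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 880--881.

\bibitem{H} P. Hartman, \emph{A lemma in the theory of structural stability of differential equations}, Proc. Amer. Math. Soc. \textbf{11} (1960), 610--620.

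\bibitem{I} M. C. Irwin, \emph{On the stable manifold theorem}, Bull. London Math. Soc. \textbf{2} (1970), 196--198.

\bibitem{M} J. Morcha\l o, \emph{Asymptotic equivalence of differential equation in Banach space}, Demonstratio Math. \textbf{22} (1989), no.~2.

\bibitem{Palis} J. Palis, \emph{On the local structure of hyperbolic points in Banach spaces}, An. Acad. Brasil. Ci\^enc. \textbf{40} (1968), 263--266.

\bibitem{Palmer} K. J. Palmer, \emph{A generalization of Hartman's linearization theorem}, J. Math. Anal. Appl. \textbf{41} (1973), 753--758.

\bibitem{Pugh} C. Pugh, \emph{On a theorem of P. Hartman}, Amer. J. Math. \textbf{91} (1969), 363--367.

\bibitem{RS} A. A. Reinfelds and D. Steinberga, \emph{Dynamical equivalence of quasilinear equations}, Internat. J. Pure Appl. Math. \textbf{98} (2015), 355--364.

\bibitem{Sch} J. J. Sch\"affer, \emph{Uniqueness without continuous dependence in infinite dimension}, J. Differential Equations \textbf{56} (1985), 426--428.

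\bibitem{SX} J. L. Shi and K. Q. Xiong, \emph{On Hartman's linearization theorem and Palmer's linearization theorem}, J. Math. Anal. Appl. \textbf{192} (1995), 813--832.

\bibitem{TY} X. Tang and J. Yu, \emph{Linearization for unbounded perturbations of sublinear growth}, arXiv:2611.31911.

\bibitem{Torres} F. Torres, \emph{A Green function approach to smooth nonautonomous topological equivalence with unbounded nonlinearities under $(\mu,\nu)$-dichotomies}, arXiv:2608.14715.

\end{thebibliography}

\end{document}
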